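\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Cinf}{C^{\infty}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\Oq}{{\rm O}(q)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hol}{hol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{On Molino's central sheaf and the prescribed mean curvature problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed manifold, the basic component of any mean curvature form of a Riemannian foliation represents $-2\pi$ times the first secondary invariant of the central sheaf. We prove that this identity characterizes the mean curvature forms if and only if the leaves are dense or the leafwise divergence has closed range. For every Riemannian foliation, it characterizes them among forms of constant rank and, in the analytic case, among analytic forms. For a generic form, the criterion becomes an inequality for the holonomy of the central sheaf along loops.
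\end{abstract}

\section{Introduction and main results}\label{sec:intro}
Throughout, $M$ is a closed connected manifold and $\F$ is a Riemannian foliation on $M$ of dimension $p\geq1$ and codimension $q\geq1$. Its normal bundle $Q$ carries a fixed transverse metric $g_Q$. Sections of $Q^\ast$ are regarded as $1$-forms vanishing on the leaves. Write $\cC$ for Molino's central sheaf \cite{Molino} and $\Delta_\ast(y_i)\in H^{2i-1}(M/\F)$ for its basic secondary invariants \cite{Alv96,KT}.

For a bundle-like metric, the basic component $\kappa_b$ of the mean curvature form $\kappa$ of the leaves is closed, and its class $\xi$ does not depend on the metric \cite{Alv92}. The main theorem of \'Alvarez L\'opez in \cite{Alv96} is the identity
\begin{equation}\label{eqn:xi}
[\kappa_b]=\xi=-2\pi\,\Delta_\ast(y_1)\;.
\end{equation}
Dom\'{\i}nguez \cite{Dom}, extending Masa's tautness theorem \cite{Masa}, proved that $\kappa$ is basic for some bundle-like metric. It follows that a {\em basic} form is a mean curvature form exactly when it represents this class. There are versions of these results for complete foliations, due to Nozawa \cite{Nozawa}, and for the strata of singular foliations, due to Royo Prieto, Saralegi-Aranguren and Wolak \cite{RSW}.

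The mean curvature of a general metric is not basic, and then Eq.~(\ref{eqn:xi}) is only a necessary condition. Our purpose is to turn it into a characterization. For a positive smooth density $\mu$ on $M$, let $P_\mu$ be the $L^2(\mu)$-orthogonal projection onto basic forms. Call $\alpha\in\Cinf(Q^\ast)$ {\em admissible} if
\begin{equation}\label{eqn:adm}
P_\mu\alpha\ \mbox{ is closed and }\ [P_\mu\alpha]=-2\pi\,\Delta_\ast(y_1)\quad\mbox{for some }\mu\;.
\end{equation}
Call $\alpha$ a {\em mean curvature form} if it is the mean curvature form of the leaves for some Riemannian metric on $M$. That metric can always be taken bundle-like and inducing $g_Q$, because $\kappa$ depends only on the leafwise volume and on the orthogonal complement of the leaves. So Eq.~(\ref{eqn:xi}) says that mean curvature forms are admissible.

We say that $\F$ is {\em Diophantine} if the leafwise divergence $\Cinf({\rm T}\F\otimes Q^\ast)\to\Cinf(Q^\ast)$ has closed range. For oriented leaves, this means that the leafwise cohomology $H^p(\F;Q^\ast)$ is Hausdorff.

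\begin{thm}\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(i)] The mean curvature forms of $\F$ are exactly the admissible forms.
\item[(ii)] The leaves of $\F$ are dense, or $\F$ is Diophantine.
\end{itemize}
\end{thm}

That Diophantine foliations satisfy (i) follows easily from \cite{Alv92,Alv96}. The substance of the theorem is that small divisors cause no obstruction when the leaves are dense, and always cause one otherwise. Even then, they affect only degenerate forms. To say which ones, carry the values of $\alpha$ to a point $x$ by the linear holonomy of all leafwise paths ending at $x$. Let $D_x(\alpha)\subset Q_x^\ast$ be the closed convex hull of the resulting covectors. Its dimension will be called the {\em rank} of $\alpha$ at $x$. The basic forms are those of rank $0$ everywhere. The forms of rank $q$ everywhere make up an open dense subset of $\Cinf(Q^\ast)$.

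\begin{thm}\label{thm:rank}
Let $\F$ be arbitrary. Suppose that $\alpha\in\Cinf(Q^\ast)$ has constant rank, or that $M$, $\F$, $g_Q$ and $\alpha$ are real analytic. Then $\alpha$ is the mean curvature form of a smooth metric if and only if it is admissible.
\end{thm}

The density $\mu$ can be eliminated from the criterion. For $v\in{\rm T}_xM$, put $h_\alpha(v)=\max\{\lambda(v):\lambda\in D_x(\alpha)\}$, and let $|v|_Q$ be the norm of the image of $v$ in $Q$. Let $\hol(\gamma)$ be the holonomy of $\cC$ along a loop $\gamma$.

\begin{thm}\label{thm:convex}
For arbitrary $\F$ and $\alpha\in\Cinf(Q^\ast)$:
\begin{itemize}
\item[(i)] If $\alpha$ has constant rank, it is a mean curvature form if and only if some representative $\eta$ of $-2\pi\,\Delta_\ast(y_1)$ has $\eta_x$ in the relative interior of $D_x(\alpha)$ for all $x$.
\item[(ii)] If $\alpha$ has rank $q$ everywhere, it is a mean curvature form if and only if there is some $\epsilon>0$ such that every piecewise smooth loop $\gamma$ satisfies
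\begin{equation}\label{eqn:loop}
\int h_\alpha(\dot\gamma)\,dt\ \geq\ \log|\det\hol(\gamma)|+\epsilon\int|\dot\gamma|_Q\,dt\;.
\end{equation}
\end{itemize}
\end{thm}

\begin{cor}\label{cor:Lie}
Let $\F$ be a Lie foliation with dense leaves, and $\g$ its Lie algebra of transverse fields. Identify $\Cinf(Q^\ast)$ with $\Cinf(M,\g^\ast)$. Then $\alpha:M\to\g^\ast$ is a mean curvature form if and only if $-\tr\circ\ad$ lies in the relative interior of the convex hull of $\alpha(M)$.
\end{cor}

The prescription of mean curvature for foliations goes back to Walczak \cite{Walczak}. Oshikiri characterized mean curvature functions and vectors in codimension one \cite{Osh97,Osh05}. Schweitzer and Walczak gave conditions for a vector field to be a mean curvature vector in any codimension \cite{SW}. In those problems the metric normal to the leaves is free, so the datum does not determine the form $\kappa$. Here the form itself is prescribed.

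When condition (ii) of Theorem~\ref{thm:main} fails, we give no geometric criterion covering all smooth forms of non-constant rank. Example~\ref{ex:Liouville} shows that this case occurs. Example~\ref{ex:higher} shows that the higher classes $\Delta_\ast(y_i)$, whose geometric meaning is asked about in \cite{Alv96}, can be non-zero for totally geodesic leaves.

\section{Preliminaries on basic components and changes of metric}\label{sec:prelim}
Let $\pi:\hat M\to M$ be the $\Oq$-bundle of orthonormal frames of $Q$. The lifted foliation $\hat\F$ is transversely parallelizable, and its leaf closures are the fibers $N_w$ of an equivariant fiber bundle $\pi_b:\hat M\to W$ \cite{Molino}. The sets $\pi(N_w)$ are the leaf closures of $\F$.

There is a finite-dimensional $\Oq$-invariant space $\cX$ of infinitesimal transformations of $\hat\F$ which spans every tangent space of $\hat M$. It is generated by the fundamental fields, the standard horizontal fields defined by a bundle-like metric, and the lifts of finitely many fields spanning ${\rm T}\F$. We give $\cX$ an invariant scalar product.

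The letter $E$ will stand for the trivial line bundle $\R$ or for $Q\equiv Q^\ast$, and $F$ for its typical fiber. A section $f$ of $E$ corresponds to an equivariant map $\hat f:\hat M\to F$. The Bott derivative $d_\F f$ corresponds to the differential of $\hat f$ along $\hat\F$, and $f$ is {\em basic} if $d_\F f=0$. In a frame $z\in N_w$ over $x$, the set $D_x(\alpha)$ is the convex hull of $\hat\alpha(N_w)$. Hence $h_\alpha$ is continuous on ${\rm T}M$, and the rank of $\alpha$ is constant on each leaf closure.

A density $\mu$ lifts to an invariant density $\hat\mu$ on $\hat M$, and $P_\mu$ is given by the $\hat\mu$-average of $\hat f$ on the fibers $N_w$. So $P_\mu$ is bounded for the Sobolev norms $\|\cdot\|_k$ with $k\geq0$, it commutes with multiplication by basic sections, and $P_{u\mu}f=P_\mu(uf)/P_\mu u$.

For $\sigma\in\Cinf({\rm T}\F\otimes E)$, define $\dv_\mu\sigma\in\Cinf(E)$ componentwise in local basic frames of $E$. Then $-\dv_\mu$ is the formal adjoint of $d_\F$. Let $B_\mu(E)$ be its image. Since $B_{u\mu}(E)=u^{-1}B_\mu(E)$, the Diophantine property does not depend on $\mu$. By \cite[Theorem~2.1]{Alv92},
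\begin{equation}\label{eqn:closure}
\ker P_\mu=\overline{B_\mu(E)}\quad\mbox{in the $\Cinf$ topology.}
\end{equation}
The same holds for functions on $(\hat M,\hat\F)$.

Take a bundle-like metric inducing $g_Q$, with volume density $\mu$, mean curvature form $\kappa$, and $H={\rm T}\F^\perp\equiv Q$. Rummler's formula \cite{Rummler} gives
\begin{equation}\label{eqn:Rummler}
\dv_\mu X=\dv_QX-\kappa(X)
\end{equation}
for local basic sections $X$ of $H$, where $\dv_Q$ is the $g_Q$-divergence on a local leaf space. Write $d_Hu\in\Cinf(Q^\ast)$ for the restriction of $du$ to $H$. Part (i) of the next lemma combines the two changes of metric studied in \cite[\S\S4--5]{Alv92}.

\begin{lem}\label{lem:change}
{\rm (i)} A form $\alpha\in\Cinf(Q^\ast)$ is a mean curvature form if and only if
$$d_Hu+u\,(\alpha-\kappa)\in B_\mu(Q^\ast)$$
for some smooth function $u>0$.

{\rm (ii)} If $\kappa$ is basic, then $d_HB_\mu(\R)\subset B_\mu(Q^\ast)$.
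\end{lem}

{\em Proof}. Any other bundle-like metric inducing $g_Q$ has volume density $u\mu$ and orthogonal complement $\{X+u^{-1}\sigma(X):X\in H\}$, with $u>0$ and $\sigma\in\Cinf({\rm T}\F\otimes Q^\ast)$. All pairs $(u,\sigma)$ occur. We have
$$\dv_{u\mu}\bigl(X+u^{-1}\sigma(X)\bigr)=\dv_\mu X+u^{-1}\bigl(Xu+\dv_\mu(\sigma(X))\bigr)\;.$$
By Eq.~(\ref{eqn:Rummler}), the new mean curvature form $\kappa'$ satisfies $d_Hu+u(\kappa'-\kappa)=-\dv_\mu\sigma$. This proves (i).

For (ii), let $V$ be a vector field tangent to $\F$. The formula $\sigma(X)=[X,V]$, for local basic sections $X$ of $H$, defines a section $\sigma$ of ${\rm T}\F\otimes Q^\ast$. The function $\dv_\mu X$ is basic by Eq.~(\ref{eqn:Rummler}), so $X\dv_\mu V=\dv_\mu[X,V]$. Thus $d_H\dv_\mu V=\dv_\mu\sigma$. $\Box$

\medskip
Starting with Dom\'{\i}nguez's metric and taking $u$ basic and $\sigma=0$, we recover the fact that every representative of $-2\pi\,\Delta_\ast(y_1)$ is a mean curvature form.

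\section{Realization of the forms of finite type}\label{sec:finite}
Given $\alpha\in\Cinf(Q^\ast)$, put $a=(1,\hat\alpha):\hat M\to\R^{q+1}$. We say that $\alpha$ is of {\em finite type} if each $w_0\in W$ has a neighborhood $U$, with smooth sections $s_1,\ldots,s_n$ of $\pi_b$ over $U$ and smooth functions $f_j$ on $\pi_b^{-1}(U)$, such that
\begin{equation}\label{eqn:finite}
a=\sum_jf_j\,b_j\quad\mbox{on }\pi_b^{-1}(U)\;,\qquad b_j=a\circ s_j\circ\pi_b\;.
\end{equation}

\begin{lem}\label{lem:finite}
Under either hypothesis of Theorem~\ref{thm:rank}, $\alpha$ is of finite type.
\end{lem}

{\em Proof}. If the rank is constant, so is the dimension of the linear span of $a(N_w)$. Choose the $s_j$ so that the vectors $a(s_j(w))$ form a basis of this span for $w=w_0$. They still form a basis for nearby $w$, and the coefficients of $a$ in this basis are smooth.

In the analytic case, we first check that $\pi_b$ is analytic. Using an analytic embedding of $M$ in a Euclidean space \cite{Grauert}, we can choose $\cX$ to consist of analytic fields. Their flows permute the leaf closures, and $X\mapsto e^Xz$ is an analytic submersion near $0\in\cX$ for each $z\in\hat M$. Hence the vertical bundle of $\pi_b$ is analytic. By the analytic Frobenius theorem, $\pi_b$ is an analytic submersion for a suitable analytic structure on $W$.

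Let $\cO_{w_0}$ and $\cO_z$ denote the rings of analytic germs, with maximal ideals $\mathfrak m_{w_0}$ and $\mathfrak m_z$. Let $R\subset\cO_{w_0}^{q+1}$ be the module generated by the germs $a\circ s$, where $s$ runs over the germs of analytic sections of $\pi_b$ at $w_0$. Since $\cO_{w_0}$ is Noetherian, finitely many germs $a\circ s_j$ generate $R$.

Take $z\in N_{w_0}$ and analytic coordinates $(y,w)$ with $\pi_b(y,w)=w$ and $z=(0,w_0)$. Then $a(y,\cdot)\in R$ for all small $y$. We can differentiate this relation with respect to $y$ in each finite-dimensional space of jets at $w_0$. This gives $\partial_y^Ia(0,\cdot)\in R+\mathfrak m_{w_0}^k\cO_{w_0}^{q+1}$ for all $I$ and $k$. By Taylor's formula, $a\in\cO_zR+\mathfrak m_z^k\cO_z^{q+1}$ for all $k$. Hence $a\in\cO_zR$ by Krull's intersection theorem. A partition of unity near the compact fiber $N_{w_0}$ now yields Eq.~(\ref{eqn:finite}). $\Box$

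\medskip
Fix a density $\mu$. For functions on $\hat M$, write $f\sim f'$ if $f-f'$ is the $\hat\mu$-divergence of a vector field tangent to $\hat\F$. For vector-valued maps this is understood componentwise. The relation is preserved by multiplication by basic functions.

Let $\cG$ be the group generated by the flows of the vector fields tangent to $\hat\F$. Its orbits are the leaves. For $\phi\in\cG$, write $\phi^\ast\hat\mu=J_\phi\,\hat\mu$. Then
\begin{equation}\label{eqn:move}
J_\phi\cdot(f\circ\phi)\sim f\;.
\end{equation}
Indeed, for the flow $\phi_t$ of $V$, the function $f_t=J_{\phi_t}\cdot(f\circ\phi_t)$ satisfies $\partial_tf_t=\dv_{\hat\mu}(f_tV)$. This is the principle behind Haefliger's integration along the leaves \cite{Haefliger}.

Let $\cJ$ be the $\Cinf(\hat M)$-module generated by the maps $a\circ\phi$ with $\phi\in\cG$. By Eq.~(\ref{eqn:move}), $f\cdot(a\circ\phi)\sim J_{\phi^{-1}}\cdot(f\circ\phi^{-1})\,a$. So each $b\in\cJ$ has a constant $c_b$ such that, for every $e\in\Cinf(\hat M)$, there is some $e'\in\Cinf(\hat M)$ with
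\begin{equation}\label{eqn:absorb}
e\,b\sim e'a\;,\qquad\sup|e'|\leq c_b\,\sup|e|\;.
\end{equation}

\begin{lem}\label{lem:module}
If $\alpha$ is of finite type, then $a$ is a finite sum $\sum_jf_jb_j$ on all of $\hat M$, where $f_j\in\Cinf(\hat M)$ and the $b_j$ are basic maps belonging to $\cJ$.
\end{lem}

{\em Proof}. Start with Eq.~(\ref{eqn:finite}) near $w_0$, and put $f_{ij}=f_j-f_j\circ s_i\circ\pi_b+\delta_{ij}$. Evaluating Eq.~(\ref{eqn:finite}) along $s_i$ gives $b_i=\sum_j(f_j\circ s_i\circ\pi_b)\,b_j$. Hence, for each $i$,
$$a=\sum_jf_{ij}\,b_j\;,\qquad f_{ij}(s_i(w_0))=\delta_{ij}\;.$$
Fix $z\in N_{w_0}$. Its leaf is dense in $N_{w_0}$. So there are $\phi_i\in\cG$ with $\phi_i(z)$ so close to $s_i(w_0)$ that the matrix $(f_{ij}\circ\phi_i)$ is invertible on an open neighborhood $O\subset\pi_b^{-1}(U)$ of $z$. Since the $b_j$ are basic,
$$a\circ\phi_i=\sum_j(f_{ij}\circ\phi_i)\,b_j\;.$$
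Therefore $\zeta b_j\in\cJ$ for all $\zeta\in\Cinf_c(O)$. As $\cJ$ is $\cG$-invariant, the same holds with $O$ replaced by $\phi(O)$ for any $\phi\in\cG$. These sets cover $\pi_b^{-1}(\pi_b(O))$, because every leaf is dense in its fiber. Thus $(\rho\circ\pi_b)\,b_j\in\cJ$ for all $\rho\in\Cinf_c(\pi_b(O))$.

Cover $W$ by finitely many such sets $\pi_b(O)$, and take functions $\rho_l$ supported in them with $\sum_l\rho_l^2=1$. In the $l$th local expression of $a$, multiply both $f_j$ and $b_j$ by $\rho_l\circ\pi_b$. Summing over $l$ gives the result. $\Box$

\begin{prop}\label{prop:realize}
Every admissible form of finite type is a mean curvature form.
\end{prop}

{\em Proof}. Suppose $\eta=P_{\mu'}\alpha$ represents $-2\pi\,\Delta_\ast(y_1)$. Take a bundle-like metric with $\kappa=\eta$. Let $\mu$ be its volume density, let $P$ be the $\hat\mu$-average on the fibers of $\pi_b$, and write $\mu'=u_0\mu$. After dividing $u_0$ by $Pu_0$, we have $P(u_0a)=(1,\hat\eta)$. By Lemma~\ref{lem:module},
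$$u_0\,a-(1,\hat\eta)=\sum_j\bigl(u_0f_j-P(u_0f_j)\bigr)\,b_j\;.$$
By Eq.~(\ref{eqn:closure}), $u_0f_j-P(u_0f_j)\sim e_j$ for functions $e_j$ with arbitrarily small supremum norm. Since the $b_j$ are basic and belong to $\cJ$, Eq.~(\ref{eqn:absorb}) gives
$$u_0\,a-(1,\hat\eta)\sim\sum_je_j\,b_j\sim e'a\;,$$
and we can arrange that $\sup|e'|<\min u_0$. Then $u=u_0-e'$ is positive and $ua\sim(1,\hat\eta)$.

The maps $a$ and $(1,\hat\eta)$ are equivariant and $\hat\mu$ is invariant. So we may average over $\Oq$ both $u$ and the $\R^{q+1}$-valued vector field implicit in this relation. We get a positive function $u$ on $M$ with
$$u-1\in B_\mu(\R)\;,\qquad u\alpha-\eta\in B_\mu(Q^\ast)\;.$$
Since $\eta$ is basic, Lemma~\ref{lem:change}(ii) shows that
$$d_Hu+u(\alpha-\eta)=d_H(u-1)+(u\alpha-\eta)-(u-1)\,\eta\in B_\mu(Q^\ast)\;.$$
Now apply Lemma~\ref{lem:change}(i). $\Box$

\medskip
Theorem~\ref{thm:rank} follows from Eq.~(\ref{eqn:xi}), Lemma~\ref{lem:finite} and Proposition~\ref{prop:realize}.

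\section{Convex hulls and the holonomy of the central sheaf}\label{sec:convex}
We first justify the genericity assertion of Sect.~\ref{sec:intro}. Having rank $q$ everywhere is an open condition by compactness of $W$. If the rank at $x$ is less than $q$, then the leafwise derivatives of $\alpha$ of orders $1,\ldots,k$, computed in a basic frame, do not span $Q_x^\ast$. The $k$-jets with this property form a finite union of submanifolds of codimension at least $k-q+1$. For large $k$, a dense set of forms avoids them, by Thom's transversality theorem.

\medskip
{\em Proof of Theorem~\ref{thm:convex}}. (i) The barycenter of a probability measure with compact support lies in the relative interior of the convex hull of the support. So the condition is necessary, with $\eta=P_\mu\alpha$ as in Eq.~(\ref{eqn:adm}).

Conversely, given $\eta$, put $\beta=\hat\alpha-\hat\eta$ and fix any $\mu$. The linear spans $V_w$ of the sets $\beta(N_w)$ have constant dimension, so they form a smooth vector bundle over $W$. Consider the function on $V_w$ sending $\lambda$ to the average of $e^{\lambda\cdot\beta}$ on $N_w$. Its Hessian is positive definite. It is proper because $0$ is interior, in $V_w$, to the convex hull of $\beta(N_w)$. So it has a unique critical point $\lambda(w)$. This point is smooth in $w$ by the implicit function theorem, and equivariant by uniqueness. Hence $u=e^{(\lambda\circ\pi_b)\cdot\beta}$ is a function on $M$, and $P_{u\mu}\alpha=\eta$. Thus $\alpha$ is admissible, and Theorem~\ref{thm:rank} applies.

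(ii) For a basic metric on the flat bundle defined by $\cC$, the class $-2\pi\,\Delta_\ast(y_1)$ is represented by $d\log|s|$, where $s$ is any non-zero local parallel section of its determinant \cite[\S2]{Alv96}. So every representative $\eta$ satisfies
$$\int_\gamma\eta=\log|\det\hol(\gamma)|\;.$$
If $\eta_x$ is interior to $D_x(\alpha)$ for all $x$, compactness gives $h_\alpha\geq\eta+\epsilon|\cdot|_Q$ for some $\epsilon>0$. By (i), Eq.~(\ref{eqn:loop}) is therefore necessary.

For the converse we use the action potential of weak KAM theory (see \cite{FS}). Fix a representative $\eta_0$, and put $\ell=h_\alpha-\eta_0-\epsilon|\cdot|_Q$. This function on ${\rm T}M$ is continuous and positively homogeneous. It vanishes on ${\rm T}\F$ and has non-negative integral on every loop. Let $f(x)$ be the infimum of its integrals over the paths from a fixed point to $x$. Then $f$ is finite, and
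$$f(\gamma(1))-f(\gamma(0))\leq\int_0^1\ell(\dot\gamma)\,dt$$
for every path $\gamma$. So $f$ is Lipschitz and constant on the leaves.

We smooth $f$ by Sarkaria's method \cite{Sarkaria}. For a smooth radial probability density $\rho$ on $\cX$ supported near $0$, put
$$f_\rho(z)=\int_\cX f(\pi(e^Xz))\,\rho(X)\,dX\;,\qquad z\in\hat M\;.$$
This function is smooth because $X\mapsto e^Xz$ is a submersion. It is basic and $\Oq$-invariant, so it defines a basic function on $M$. The path inequality gives
$$df_\rho(v)\leq\int_\cX\ell(\pi_\ast e^X_\ast v)\,\rho(X)\,dX\;,\qquad v\in{\rm T}\hat M\;.$$
Apply this to the horizontal lifts of the unit vectors of $H$. If the support of $\rho$ is small, uniform continuity yields $df_\rho\leq\ell+\epsilon/2$ on those unit vectors. Then $\eta=\eta_0+df_\rho$ satisfies $\eta(v)<h_\alpha(v)$ for all non-zero $v\in H$. So $\eta_x$ is interior to $D_x(\alpha)$, and (i) applies. $\Box$

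\medskip
{\em Proof of Corollary~\ref{cor:Lie}}. Each $D_x(\alpha)$ is the convex hull of $\alpha(M)$. Basic functions are constant, so $-2\pi\,\Delta_\ast(y_1)$ has a unique representative $\eta\in\g^\ast$. Integrating Eq.~(\ref{eqn:Rummler}) over $M$ gives $\eta(X)=\dv_QX=-\tr\ad_X$ for $X\in\g$. Now use Theorem~\ref{thm:convex}(i). $\Box$

\section{A criterion for closed range}\label{sec:range}
From now on, fix a bundle-like metric whose mean curvature form $\kappa$ is basic, and omit its volume density from the notation. Write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and $f^\circ=f-Pf$. The Sobolev norms $\|\cdot\|_k$ are taken increasing in $k$, with $\|\cdot\|_{-k}$ dual to $\|\cdot\|_k$. The symbol $\lesssim$ denotes inequality up to a constant independent of the sections involved.

We say that $E$ has {\em property} (D) on a saturated open set $U$ if, for some $k$,
$$\|f^\circ\|_0^2\lesssim\|f\|_k\,\|d_\F f\|_k\qquad\mbox{for all }f\in\Cinf_c(U;E)\;.$$
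Such a set $U$ is a union of leaf closures, so $P$ preserves $\Cinf_c(U;E)$. It is therefore enough to check (D) when $Pf=0$.

\begin{lem}\label{lem:local}
If $E$ has property {\rm (D)} on some non-empty saturated open set $U$, then it has property {\rm (D)} on $M$.
\end{lem}

{\em Proof}. Give $\hat M$ an invariant bundle-like metric. Gradients of basic functions are infinitesimal transformations of $\hat\F$, and their scalar products are basic. So $\pi_b$ is a Riemannian submersion for an invariant metric on $W$, and horizontal transport between its fibers maps leaves to leaves.

Choose $w_0$ in a principal $\Oq$-orbit with $\pi(N_{w_0})\subset U$. Let $K$ be its isotropy group, $N=N_{w_0}$, and $S$ the normal space of the orbit at $w_0$. The group $K$ acts trivially on $S$. Hence, for $v\in S$, the transport $\psi_v:N\to N_{\exp v}$ along the geodesic is a $K$-equivariant foliated diffeomorphism. It depends smoothly on $v$.

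Fix a non-zero $\zeta\in\Cinf_c(S)$ supported close to $0$. Let $f_0:N\to F$ be smooth and $K$-equivariant. By the slice theorem, the formula
$$\hat f(\psi_v(z)\cdot o)=\zeta(v)\,o^{-1}f_0(z)\;,\qquad z\in N,\ o\in\Oq,\ v\mbox{ small},$$
extended by zero, defines some $f\in\Cinf_c(U;E)$. We have $\|f\|_k\lesssim\|f_0\|_k$ and $\|d_\F f\|_k\lesssim\|d_{\hat\F}f_0\|_k$. Since $Pf$ is constant on the fibers of $\pi_b$, we also have $\inf_{c\in F}\|f_0-c\|_0\lesssim\|f^\circ\|_0$. Thus
\begin{equation}\label{eqn:fiber}
\inf_{c\in F}\|f_0-c\|_0^2\lesssim\|f_0\|_k\,\|d_{\hat\F}f_0\|_k\;.
\end{equation}

Now let $f\in\Cinf(E)$ be arbitrary. The space $W/\Oq$ is compact and connected. Using shortest geodesics between orbits, we see that every orbit contains a point $\exp v$ with $v$ in a fixed closed ball of $S$. Apply Eq.~(\ref{eqn:fiber}) to $\hat f\circ\psi_v$. These $\psi_v$ form a compact smooth family, and $\hat f$ is equivariant. So the inequality (\ref{eqn:fiber}) holds for $\hat f|_{N_w}$ with a constant independent of $w\in W$. Integrating over $W$ and using the Cauchy--Schwarz inequality gives (D) on $M$. $\Box$

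\begin{prop}\label{prop:range}
Suppose $E$ has property {\rm (D)} on $M$. Then for each integer $s\geq0$ there is some $r$ such that
\begin{equation}\label{eqn:linear}
|\langle f,b\rangle|\lesssim\|d_\F f\|_{-s}\,\|b\|_r
\end{equation}
for all distributional sections $f$ and all smooth $b\in\ker P$. Moreover $B(E)=\ker P$.
\end{prop}

{\em Proof}. Let $L=\sum_i\theta_{X_i}^2$, where $(X_i)$ is an orthonormal basis of $\cX$ and $\theta$ denotes the Lie derivative. It acts on $F$-valued functions and leafwise $1$-forms on $\hat M$, and it is elliptic with scalar principal symbol. Both $L$ and its heat semigroup commute with $\Oq$ and with $d_{\hat\F}$. So they act on sections of $E$ and of ${\rm T}^\ast\F\otimes E$, they commute with $d_\F$, and they preserve basic sections. We use the standard parabolic estimates
$$\|e^{tL}f\|_{i+j}\lesssim t^{-j/2}\,\|f\|_i\;,\qquad j\geq0,\ 0<t\leq1\;.$$

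First let $f$ be smooth. Put $A=\|d_\F f\|_{-s}$ and $n(t)=\|(e^{tL}f)^\circ\|_0$, and fix an integer $l\geq k+s/2$. The section $e^{tL}\bigl((e^{tL}f)^\circ\bigr)$ differs from $e^{2tL}f$ by a basic section. Applying (D) to it gives
$$n(2t)^2\lesssim t^{-k/2}n(t)\cdot t^{-(k+s)/2}A\leq t^{-l}\,n(t)\,A\;,\qquad0<t\leq1/2\;.$$
Hence the finite number $\Theta=\sup_{0<t\leq1}t^ln(t)$ satisfies $\Theta^2\lesssim\Theta A$. That is, $n(t)\lesssim t^{-l}A$.

Let $\Phi(t)=\langle e^{tL}f,b\rangle$. Since $b$ is orthogonal to basic sections,
$$|\Phi^{(j)}(t)|=|\langle(e^{tL}f)^\circ,(L^\ast)^jb\rangle|\lesssim t^{-l}A\,\|b\|_{2j}\;.$$
Taylor's formula
$$\Phi(0)=\sum_{j=0}^l\frac{(-1)^j}{j!}\,\Phi^{(j)}(1)+\frac{(-1)^{l+1}}{l!}\int_0^1t^l\,\Phi^{(l+1)}(t)\,dt$$
now yields Eq.~(\ref{eqn:linear}) with $r=2l+2$. For a distribution $f$, apply this to $e^{tL}f$ and let $t\to0$.

Finally, suppose $b\in\ker P$ is not in the $\Cinf$ closure of $\{\dv\sigma:\|\sigma\|_s\leq1\}$. The Hahn--Banach theorem gives a distribution $f$ with $\|d_\F f\|_{-s}\leq1<\langle f,b\rangle$. By Eq.~(\ref{eqn:linear}), $\|b\|_r$ is bounded below by a positive constant. So $\dv$ maps every neighborhood of $0$ to a set whose closure is a neighborhood of $0$ in $\ker P$. By the Banach--Schauder theorem, a continuous linear map between Fr\'echet spaces with this property is open, and hence onto. $\Box$

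\section{Proof of the main theorem, and examples}\label{sec:proof}
We need one more remark. If a differential operator $D$ of order at most $l$ annihilates all local basic sections of $E$, then
\begin{equation}\label{eqn:factor}
\|Df\|_0\lesssim\|d_\F f\|_{l-1}\;.
\end{equation}
Indeed, in foliated coordinates and basic frames we can write $D=D_0+D'd_\F$, where $D'$ has order at most $l-1$ and $D_0$ involves no leafwise derivatives. Testing on polynomials in the transverse coordinates shows that $D_0=0$.

\medskip
{\em Proof of Theorem~\ref{thm:main}}. If the leaves are dense, every form has constant rank, and (i) follows from Theorem~\ref{thm:rank}.

Suppose $\F$ is Diophantine and $\alpha$ satisfies Eq.~(\ref{eqn:adm}) for a density $\mu$. Take a bundle-like metric with volume density $\mu$ and mean curvature form $\kappa'$. By Eq.~(\ref{eqn:xi}), $P_\mu(\kappa'-\alpha)=df$ for some basic function $f$. For $u=e^f$ we get $du+u(\alpha-\kappa')\in\ker P_\mu=B_\mu(Q^\ast)$. So $\alpha$ is a mean curvature form by Lemma~\ref{lem:change}(i).

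Now assume that (i) holds and the leaves are not dense. We return to the metric of Sect.~\ref{sec:range}. There is a non-constant basic function $\varphi$, and hence a non-empty saturated open set $U_0$ on which $|d\varphi|$ has a positive lower bound. Taking preimages of disjoint intervals under $\varphi$, we find pairwise disjoint non-empty saturated open sets $U_1,U_2,\ldots\subset U_0$.

For $T\in\Cinf(Q)\equiv\Cinf(H)$, let $\dv T$ be its ordinary divergence. This operator maps local basic sections to basic functions by Eq.~(\ref{eqn:Rummler}). Its adjoint $-d_H$ maps basic functions to basic sections. Hence it commutes with $P$.

\medskip
{\em Step 1. For every integer $r\geq0$ there is some $n\geq1$ such that}
\begin{equation}\label{eqn:step}
\|T^\circ\|_0^2\lesssim\|T\|_n\bigl(\|d_\F T\|_0+\|(\dv T)^\circ\|_{-r}\bigr)\;,\qquad T\in\Cinf_c(U_n;Q)\;.
\end{equation}
It is enough to consider sections with $PT=0$. If the assertion fails, then for each $n$ there is some $T_n\in\Cinf_c(U_n;Q)$ with $PT_n=0$, $\|T_n\|_n=2^{-n}$ and
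$$\|T_n\|_0^2>n\bigl(\|d_\F T_n\|_0+\|\dv T_n\|_{-r}\bigr)\;.$$
The series $\beta=\sum_ng_Q(T_n,\cdot)$ converges in $\Cinf(Q^\ast)$, and $P\beta=0$. So $\kappa+\beta$ is admissible, and it is a mean curvature form by (i). By Lemma~\ref{lem:change}(i), $u\beta=\dv\sigma-d_Hu$ for some smooth $u>0$ and $\sigma$. Since the supports of the $T_n$ are disjoint,
\begin{align*}
(\min u)\,\|T_n\|_0^2\leq\langle u\beta,T_n\rangle&=-\langle\sigma,d_\F T_n\rangle+\langle u,\dv T_n\rangle\\
&\leq\frac{\|\sigma\|_0+\|u\|_r}{n}\,\|T_n\|_0^2\;.
\end{align*}
This is impossible for large $n$.

\medskip
{\em Step 2. The trivial line bundle has property {\rm (D)} on $M$.} Take $n$ from Step~1 for $r=0$. Let $Z$ be the gradient of $\varphi$. For a function $f$, let $Y$ be the $H$-component of its gradient, and let $T$ be the $H$-component of
\begin{equation}\label{eqn:curl}
[Z,Y]+(\dv Z)\,Y-(\dv Y)\,Z\;.
\end{equation}
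The operator $f\mapsto T$ has order at most two.

On any manifold with a density, the field (\ref{eqn:curl}) is divergence free, because $\dv[Z,Y]=Z\dv Y-Y\dv Z$. Locally $\kappa=d\lambda$ with $\lambda$ basic. By Eq.~(\ref{eqn:Rummler}), the divergence of a basic section of $H$ is then its divergence on the local leaf space for the density $e^{-\lambda}{\rm vol}_{g_Q}$. So, if $f$ is a local basic function, then $T$ is basic and $\dv T=0$. By Eq.~(\ref{eqn:factor}), every $f$ satisfies $\|d_\F T\|_0+\|\dv T\|_0\lesssim\|d_\F f\|_2$.

Now let $f\in\Cinf_c(U_n)$ with $Pf=0$. Then Eq.~(\ref{eqn:step}) gives
\begin{equation}\label{eqn:T}
\|T^\circ\|_0^2\lesssim\|f\|_{n+2}\,\|d_\F f\|_2\;.
\end{equation}
On the other hand, $T\varphi=\dv\bigl((Y\varphi)Z-(Z\varphi)Y\bigr)$ and $P(fZ)=0$. Integrating by parts,
$$\langle T^\circ,fZ\rangle=\int_Mf\,T\varphi=\int_M\bigl(|Y|^2|Z|^2-g_Q(Y,Z)^2\bigr)=\|Y\wedge Z\|_0^2\;.$$
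Vectors tangent to the fibers of $\pi_b$ project into $\ker d\varphi$. On $U_0$, the restriction of $df$ to $\ker d\varphi$ has squared norm $|d_\F f|^2+|Y\wedge Z|^2/|Z|^2$. So the Poincar\'e inequality on the compact connected fibers $N_w$ yields
$$\|f\|_0^2\lesssim\|d_\F f\|_0^2+\|Y\wedge Z\|_0^2\lesssim\|d_\F f\|_0^2+\|T^\circ\|_0\,\|f\|_0\;.$$
Hence $\|f\|_0^2\lesssim\|d_\F f\|_0^2+\|T^\circ\|_0^2$. Together with Eq.~(\ref{eqn:T}), this proves (D) on $U_n$. Lemma~\ref{lem:local} extends it to $M$.

\medskip
{\em Step 3. $\F$ is Diophantine.} By Step~2 and Eq.~(\ref{eqn:linear}) with $s=0$, there is some $r$ such that $\|f^\circ\|_{-r}\lesssim\|d_\F f\|_0$ for all smooth functions $f$. Using Eq.~(\ref{eqn:factor}) for $D=d_\F\circ\dv$, we obtain
$$\|(\dv T)^\circ\|_{-r}\lesssim\|d_\F\dv T\|_0\lesssim\|d_\F T\|_1\;,\qquad T\in\Cinf(Q)\;.$$
Step~1 for this $r$ now shows that $Q$ has property (D) on some $U_n$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:range}, $B(Q^\ast)=\ker P$, which is closed. $\Box$

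\begin{example}\label{ex:Liouville}\rm
Let $\omega$ be irrational, and consider the flow of $V=\partial_x+\omega\,\partial_y$ on the torus $T^2$ and on $T^2\times S^1$. In both cases $\Delta_\ast(y_1)=0$. By Fourier series, $V$ has closed range on smooth functions if and only if $\omega$ is not a Liouville number (compare \cite{GW}). On $T^2$, for every irrational $\omega$, the form $f\,(dy-\omega\,dx)$ is a mean curvature form if and only if $f$ is zero or changes sign. On $T^2\times S^1$, all admissible forms are mean curvature forms if and only if $\omega$ is not a Liouville number. So Theorem~\ref{thm:rank} fails without a hypothesis on $\alpha$.
\end{example}

\begin{example}\label{ex:higher}\rm
Let $n\geq3$ be odd. Let $\Lambda$ be a maximal order in a central division algebra of degree $n$ over $\mathbb Q(\sqrt2)$, and $\Lambda^1$ its group of elements of reduced norm one. Then $\Lambda^1$ is an irreducible cocompact lattice in ${\rm SL}(n,\R)^2$ (see \cite{Morris}). Put $G={\rm SL}(n,\R)\ltimes{\rm M}_n(\R)$, with the action by left multiplication. The group $\Gamma=\Lambda^1\ltimes\Lambda$ is a cocompact lattice in $G\times G$ with dense projections. The first factor defines a Lie $\g$-foliation with dense leaves on $\Gamma\backslash(G\times G)$. It is totally geodesic for a left invariant product metric.

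For odd $i$, the class $\Delta_\ast(y_i)\in H^{2i-1}(\g)$ is a non-zero multiple of the class of $\tr\bigl((\ad\vartheta)^{2i-1}\bigr)$, where $\vartheta$ is the Maurer--Cartan form. As an $\mathfrak{sl}(n,\R)$-module, $\g$ is the sum of the adjoint module and $n$ standard modules. The adjoint module is self-dual, so it contributes nothing for odd $i$. The restriction of the above form to $\mathfrak{sl}(n,\R)$ is therefore $n\,\tr(\vartheta^{2i-1})$, which is not exact for $2\leq i\leq n$. Thus $\Delta_\ast(y_i)\neq0$ for $i=3,5,\ldots,n$, although the second fundamental form of the leaves vanishes.
\end{example}

\end{document}
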